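\documentclass[a4paper,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{asmpt}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{\textsf{\textbf{Local smoothing for Fourier integral operators with complex phases}}}
\author{Claude}
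\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Sogge's local smoothing estimate is proved for Fourier integral operators whose phase has a non-negative imaginary part, with no condition on the set where that part vanishes. The result is sharp, up to the endpoint regularity, in dimension two and in all odd dimensions. The operator is written as an average of operators with real phases, each damped by a power of its own curvature. The same formula shows that every $L^p$--$L^q$ bound valid for all real Carleson--Sj\"olin phases holds without loss for complex ones. Local smoothing and Strichartz estimates follow for first-order hyperbolic equations with an arbitrary non-negative damping of order one.

\medskip\noindent
\emph{AMS 2020 subject classification: 35S30, 42B20, 35S10, 42B37.}
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $d\geq 2$ and $z=(x,t)\in\R^{d+1}$. We study the operators
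\begin{equation}\label{eq:F}
Ff(z)=(2\pi)^{-d}\int_{\R^d} e^{i\phi(z,\xi)}a(z,\xi)\hat f(\xi)\,d\xi,
\end{equation}
where $a$ is a symbol of order $m$ and $\phi$ is homogeneous of degree one in $\xi$, with $\Im\phi\geq0$. Suppose first that $\phi$ is real and satisfies the cinematic curvature condition of \cite{So,MSS}. The local smoothing problem is to prove, for compact $Z\subset\R^{d+1}$, that
\begin{equation}\label{eq:LS}
\|Ff\|_{L^p(Z)}\leq C\|f\|_{L^p_s(\R^d)}\quad\text{if } s>m+\sigma(p),\qquad \sigma(p):=\frac{d-1}{2}-\frac dp .
\end{equation}
This gains almost $1/p$ derivatives over the fixed-time bound of \cite{SSS}. The conjectured range is $p\geq 2(d+1)/(d-1)$ for odd $d$ and $p\geq 2(d+2)/d$ for even $d$, and no larger range is possible \cite{BHS}. Set
\[
p_2:=4,\qquad p_d:=\frac{2(d+1)}{d-1}\quad (d\geq3).
\]
For real phases and $p_d\leq p<\infty$, estimate \eqref{eq:LS} is due to Beltran, Hickman and Sogge \cite{BHS} if $d\geq3$. For $d=2$ it is due to Gao, Liu, Miao and Xi \cite{GLMX}, who built on the work of Guth, Wang and Zhang \cite{GWZ}.

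Complex phases appear when a hyperbolic equation has a dissipative term of top order, and in the oblique derivative problem \cite{MS76,Tr}. Local smoothing for such phases is stated as an open problem by Cardona \cite{Ca}. The difficulty lies near the zero set of $\Im\phi$, which need not have any regularity. The factor $e^{-\Im\phi}$ is only a symbol of type $(\frac12,\frac12)$ there, and general amplitudes of that type lose derivatives in $L^p$.

Put $\phi_\tau:=\Re\phi+\tau\Im\phi$ for $\tau\in\C$. Since $\Im\phi\geq0$, the function $\tau\mapsto e^{i\phi_\tau}$ is bounded and holomorphic in the upper half-plane. Poisson's formula therefore expresses $F$ as an average of operators with the real phases $\phi_\tau$, $\tau\in\R$. This is not enough, because the curvature of $\phi_\tau$ may vanish for some real $\tau$, depending on the point. However, the curvature is measured by a determinant $J(\tau)$ which is a \emph{polynomial} in $\tau$. Where $J(i)\neq0$ we may thus write instead
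\[
e^{i\phi}=\frac1\pi\int_\R e^{i\phi_\tau}\Big(\frac{J(\tau)}{J(i)}\Big)^{L}\Big(\frac{2i}{\tau+i}\Big)^{M}\frac{d\tau}{1+\tau^2},
\]
for any $L$ and all large $M$. Degenerate phases and large values of $\tau$ are now suppressed to any prescribed order. It suffices to know that the constant in the real estimate depends polynomially on the phase and on the inverse of its curvature.

Section~\ref{sec:1} gives the assumptions. Section~\ref{sec:2} proves that estimates with polynomial constants pass from real to complex phases (Theorem~\ref{th:transfer}). Section~\ref{sec:3} establishes the polynomial dependence. In Section~\ref{sec:4} we obtain the main result (Theorem~\ref{th:LS}):
\[
\text{\eqref{eq:LS} holds for complex phases, for all } d\geq2 \text{ and } p_d\leq p<\infty .
\]
Curvature is required only at the zeros of $\Im\phi$, and only of one of the phases $\phi_\tau$. This solves the problem for $d=2$ and for all odd $d$. For even $d\geq4$ we do not reach the conjectured range. We also show (Theorem~\ref{th:H}) that H\"ormander's problem on oscillatory integral operators has exactly the same answer for complex phases as for real ones. Appendix~\ref{app} treats dissipative Cauchy problems.

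The calculus of operators with complex phases is due to Melin and Sj\"ostrand \cite{MS75,MS76}, to whom the use of a single real phase $\phi_\tau$ also goes back. The $L^2$ theory is in \cite{MS76,Ho83} and the fixed-time $L^p$ theory in Ruzhansky \cite{Ru}. The work closest to ours is \cite{Ca}. Its local smoothing theorems, for $d=2$ and, with further restrictions, for odd $d$, assume that $\Im\phi>0$ for $\xi\neq0$. The operator is then regularizing on compact sets \cite[Remark 2.9]{Ca}, so those theorems concern the behavior at spatial infinity. Damping an oscillatory integral by a power of the curvature is an idea of Sogge and Stein \cite{SoSt}. The normal forms in Section~\ref{sec:3} are standard \cite{Ho73,BHS}, and Proposition~\ref{prop:dec} follows the induction on scales of \cite{BHS} while keeping track of the constants. The deep inputs, from \cite{BD15,BD17,GLMX}, are quoted.

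We write $\jp y=(1+|y|^2)^{1/2}$ and $L^p_s=\jp D^{-s}L^p$. Symbols are of type $(1,0)$. Constants without an index may differ at each occurrence. An operator norm without a subscript is the norm from $L^p$ to $L^q$, for the exponents under discussion.

\section{Phase functions and the curvature condition}\label{sec:1}

Let $\phi\in C^\infty(\R^{d+1}\times(\R^d\setminus0))$ be complex valued and homogeneous of degree one in $\xi$. Let $\Q_\phi$ be the symmetric $d\times d$ matrix with entries
\[
\det\big(\d_{\xi_1}\d_z\phi,\dots,\d_{\xi_d}\d_z\phi,\ \d_{\xi_j}\d_{\xi_l}\d_z\phi\big).
\]
Euler's identity gives $\Q_\phi\xi=0$, so the rank is at most $d-1$. For real $\phi$ it equals $d-1$ exactly when $\d_\xi\d_z\phi$ has rank $d$ and the cone $\xi\mapsto\d_z\phi$ has $d-1$ non-zero principal curvatures. This is the cinematic curvature condition.

\begin{asmpt}\label{as}
The set $Z\subset\R^{d+1}$ is compact and $\Gamma$ is a closed conic subset of $Z\times(\R^d\setminus0)$. The symbol $a\in S^m(\R^{d+1}\times\R^d)$ vanishes near $\xi=0$, and $a(z,\xi)=0$ if $z\in Z$ and $(z,\xi)\notin\Gamma$. Moreover,
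\begin{itemize}
\item[(i)] $\Im\phi\geq0$ on $\Gamma$;
\item[(ii)] at each point of $\Gamma$ where $\Im\phi=0$, the matrix $\Q_{\phi_\tau}$ has rank $d-1$ for some $\tau\in\C$.
\end{itemize}
\end{asmpt}

The number $\tau$ may depend on the point. With $\tau=i$, (ii) is the cinematic curvature condition read over $\C$. With a fixed real $\tau$ it follows from the condition of \cite[Definition 2.4]{Ca}. The real part of $\phi$ may be flat, as for $\phi=x\cdot\xi+it\xi_1^2/|\xi|$ with $d=2$, $t\geq0$ and $\xi$ near the axis $\xi_1=0$.

We shall work with two families of operators depending on $\lambda\geq1$. Both are built from a phase $\varphi$ and an amplitude $a$ that are functions of $w=(z,\omega)\in\R^n\times\R^k$. We write $\gamma=\d_z\varphi$, $\gamma_j=\d_{\omega_j}\gamma$ and $\gamma_{jl}=\d_{\omega_j}\d_{\omega_l}\gamma$.

\medskip\noindent
\emph{Case} (H). Here $n\geq2$, $k=n-1$, and
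\begin{gather*}
T_\lambda[\varphi,a]f(z):=\int e^{i\lambda\varphi(z,\omega)}a(z,\omega)f(\omega)\,d\omega,\\
J_\varphi:=\det\big(\det(\gamma_1,\dots,\gamma_k,\gamma_{jl})\big)_{1\leq j,l\leq k}.
\end{gather*}
For real $\varphi$, the condition $J_\varphi\neq0$ is the Carleson--Sj\"olin condition.

\medskip\noindent
\emph{Case} (C). Here $n=d+1$, $k=d-1$ and $\xi=(\xi',\xi_d)$. We fix $\beta\in C_c^\infty((0,\infty))$ equal to $1$ on $[\frac14,4]$ and set
\begin{gather*}
T_\lambda[\varphi,a]f(z):=(2\pi)^{-d}\int e^{i\xi_d\varphi(z,\xi'/\xi_d)}a(z,\xi'/\xi_d)\,\beta(\xi_d/\lambda)\hat f(\xi)\,d\xi,\\
J_\varphi:=\det\big(\det(\gamma_1,\dots,\gamma_k,\gamma,\gamma_{jl})\big)_{1\leq j,l\leq k}.
\end{gather*}
If $\phi=\xi_d\varphi(z,\xi'/\xi_d)$, then $J_\varphi$ is the upper left minor of order $d-1$ of $\Q_\phi$ at $\xi=(\omega,1)$. Since $\Q_\phi\xi=0$, it is non-zero if and only if $\Q_\phi$ has rank $d-1$.

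\medskip
In both cases $J_\varphi$ is a real polynomial of degree $nk$ in the derivatives of $\varphi$ of order at most three. Hence $\tau\mapsto J_{\varphi_\tau}(w)$ is a polynomial of degree at most $nk$. It is not the zero polynomial exactly when
\[
J^*_\varphi(w):=\max_{|\tau|\leq1}|J_{\varphi_\tau}(w)|>0 .
\]
For real $\varphi$ we have $J^*_\varphi=|J_\varphi|$. Let $B_r$ denote the ball $|w|<r$.

\begin{definition}
A datum is a pair $\varphi\in C^\infty(\overline{B_2})$, $a\in C_c^\infty(B_1)$ with $J^*_\varphi>0$ on $\supp a$. It is real if $\varphi$ is real. It has size $(K,N)$, where $K\geq2$, if
\[
\|\varphi\|_{C^N}\leq K,\qquad \|a\|_{C^N}\leq K,\qquad J^*_\varphi\geq 1/K\ \text{ on }\supp a .
\]
A measurable set $Z\subset\R^n$ is admissible if $\Im\varphi(z,\omega)\geq0$ whenever $z\in Z$ and $a(z,\omega)\neq0$.
\end{definition}

We write $A\preceq B$ if there are $C$ and $N$ such that $A\leq K^CB$ for all $K\geq2$ and all data of size $(K,N)$ under consideration. Here $C$ and $N$ may depend on the dimension and on fixed exponents. They do not depend on $\lambda$, on $Z$, or on the index of a piece in a decomposition. A function built from the datum is \emph{controlled} if each of its $C^j$ norms is $\preceq1$. A new datum is controlled if its phase and amplitude are, and if $1/J^*\preceq1$ on the support of its amplitude.

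\begin{definition}
Fix one of the two cases, exponents $1\leq p,q\leq\infty$, with $p<\infty$ in case {\rm(C)}, and $\alpha\in\R$. Property $(E_\alpha)$ holds if
\[
\sup_{\lambda\geq1}\lambda^{-\alpha}\|T_\lambda[\varphi,a]\|<\infty\quad\text{for each real datum.}
\]
Property $(T_\alpha)$ holds if $\|T_\lambda[\varphi,a]\|\preceq\lambda^\alpha$ for real data.
\end{definition}

\begin{remark}\label{rem:sym}
The following operations change $\|T_\lambda[\varphi,a]\|$ at most by powers of the Jacobians and of the factor $c$ involved: a change of the variable $z$; an affine change of $\omega$; the replacement of $(\varphi,\lambda)$ by $(\varphi/c,c\lambda)$ with $c>0$. In case (C) the last two come from linear changes of $\xi$.

Adding a real affine function of $\omega$ to $\varphi$ does not change the norm, since it modulates or translates $f$. Any real function of $\omega$ may be added in case (H), and also in case (C) if $p=2$. In case (H) any real function of $z$ may be added.
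\end{remark}

\section{The pencil of real phases. Transference of estimates}\label{sec:2}

We first trade the lower bound on the curvature for a damping factor.

\begin{lemma}\label{lem:damp}
Assume $(T_\alpha)$. There are integers $L$, $N_0$, $C_0$ such that
\[
\|T_\lambda[\varphi,aJ_\varphi^L]\|\leq K^{C_0}\lambda^\alpha
\]
for all $K\geq2$, all real $\varphi\in C^\infty(\overline{B_2})$ and all $a\in C_c^\infty(B_1)$ with $C^{N_0}$ norms at most $K$. The function $J_\varphi$ is allowed to vanish.
\end{lemma}

\begin{proof}
Choose $N$ such that $\|T_\lambda\|\leq K^N\lambda^\alpha$ for real data of size $(K,N)$. Put $L=2N+1$ and $N_0=N+3$. Take a dyadic partition of unity $\sum_{j\geq0}\chi_j(r)=1$ on $\R\setminus0$, with $|r|\geq\frac12$ on $\supp\chi_0$ and $2^{-j-1}\leq|r|\leq2^{-j+1}$ on $\supp\chi_j$ for $j\geq1$. The amplitudes $a_j=aJ_\varphi^L\chi_j(J_\varphi)$ satisfy
\[
\|a_j\|_{C^N}\leq K^C2^{-j(L-N)},
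\]
and their sum converges uniformly to $aJ^L_\varphi$. If $a_j\neq0$, the datum $(\varphi,a_j/\|a_j\|_{C^N})$ has size $(2^{j+1}K,N)$. Thus $\|T_\lambda[\varphi,a_j]\|\leq K^C2^{j(2N-L)}\lambda^\alpha$, and we sum over $j$.
\end{proof}

\begin{lemma}\label{lem:formula}
Let $(\varphi,a)$ be a datum with $J_\varphi\neq0$ on $\supp a$, and let $Z$ be admissible. If $L\geq0$ and $M\geq nkL$ are integers, then for $z\in Z$
\begin{equation}\label{eq:formula}
T_\lambda[\varphi,a]f(z)=\frac1\pi\int_\R\Big(\frac{2i}{\tau+i}\Big)^M\,
T_\lambda\big[\varphi_\tau,\,aJ_\varphi^{-L}J_{\varphi_\tau}^L\big]f(z)\,\frac{d\tau}{1+\tau^2}.
\end{equation}
Here $f\in L^1_{\rm loc}$ in case {\rm(H)}, and $f$ is a Schwartz function in case {\rm(C)}.
\end{lemma}

\begin{proof}
Fix $\mu>0$ and $w=(z,\omega)$ with $z\in Z$ and $a(w)\neq0$. The function
\[
G(\tau)=e^{i\mu\varphi_\tau(w)}\,J_{\varphi_\tau}(w)^L\Big(\frac{2i}{\tau+i}\Big)^M
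\]
is holomorphic near the half-plane $\Im\tau\geq0$. It is bounded on that half-plane, because the first factor has modulus $e^{-\mu\Im\tau\Im\varphi(w)}\leq1$ and the second is a polynomial of degree at most $M$. Hence
\[
e^{i\mu\varphi(w)}J_\varphi(w)^L=G(i)=\frac1\pi\int_\R G(\tau)\frac{d\tau}{1+\tau^2}.
\]
Take $\mu=\lambda$ in case (H) and $\mu=\xi_d$ in case (C), and apply Fubini's theorem.
\end{proof}

\begin{theorem}\label{th:transfer}
Assume $(T_\alpha)$. Then for complex data $(\varphi,a)$ and admissible sets $Z$,
\[
\|1_Z\,T_\lambda[\varphi,a]\|\preceq\lambda^\alpha .
\]
\end{theorem}

\begin{proof}
Suppose first that $1/|J_\varphi|\preceq1$ on $\supp a$. Let $L,N_0,C_0$ be as in Lemma~\ref{lem:damp}. For real $\tau$, the $C^{N_0}$ norms of $\varphi_\tau$ and $aJ_\varphi^{-L}$ are $\preceq\jp\tau$. Therefore
\[
\big\|T_\lambda[\varphi_\tau,aJ_\varphi^{-L}J^L_{\varphi_\tau}]\big\|\preceq\jp\tau^{C_0}\lambda^\alpha .
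\]
We take $M=\max(C_0,nkL)$ in \eqref{eq:formula} and conclude by Minkowski's inequality.

For the general case, note that there is $c>0$ with the following property. For each polynomial $P$ of degree at most $nk$, some $r\in(0,1)$ satisfies
\[
\min_{|\zeta-i|=r}|P(\zeta)|\geq c\max_{|\tau|\leq1}|P(\tau)| .
\]
Indeed, a non-zero $P$ has no zero on some such circle, the polynomials near $P$ are uniformly bounded below on the same circle, and the unit sphere of the space of polynomials is compact.

The coefficients of $\tau\mapsto J_{\varphi_\tau}(w)$ are controlled functions of $w$. After a controlled partition of unity into $K^C$ pieces, we may thus assume that one radius $r$ gives $1/|J_{\varphi_\zeta}|\preceq1$ on $\supp a$ for all $|\zeta-i|=r$. For these $\zeta$ we have $\Im\varphi_\zeta=\Im\zeta\,\Im\varphi$ with $\Im\zeta>0$. So $Z$ is admissible for $(\varphi_\zeta,a)$, and the first part of the proof applies uniformly in $\zeta$. By the mean value property, $T_\lambda[\varphi,a]$ is the average of $T_\lambda[\varphi_\zeta,a]$ over the circle.
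\end{proof}

\section{Real phases. Polynomial control of the constants}\label{sec:3}

We now prove Property $(T_\alpha)$ for the estimates we need. We begin with two elementary lemmas.

\begin{lemma}\label{lem:kernel}
In case {\rm(C)}, let $Z$ be admissible for $(\varphi,a)$. The kernel $\mathcal K(z,y)$ of $T=1_ZT_\lambda[\varphi,a]$ satisfies $|\mathcal K|\preceq\lambda^d$, and $|\mathcal K|\preceq|y|^{-d-1}$ for $|y|\geq C_1K$, with $C_1$ a fixed constant. Consequently $\|T\|\preceq\lambda^d$ and, if $q=p$,
\begin{equation}\label{eq:weight}
\|Tf\|_p^p\preceq(1+\|T\|)^p\int\jp y^{-d-1}|f(y)|^p\,dy .
\end{equation}
\end{lemma}

\begin{proof}
With $\xi=\lambda\eta$, the kernel is $\lambda^d$ times an integral over a fixed compact set, with phase $\lambda\Psi$, where $\Psi=\eta_d\varphi(z,\eta'/\eta_d)-y\cdot\eta$. On the support of the integrand $|e^{i\lambda\Psi}|\leq1$. If $|y|\geq C_1K$, the derivative of $\Psi$ in the direction $y/|y|$ has modulus at least $|y|/2$, and we integrate by parts $d+1$ times. For \eqref{eq:weight}, split $f$ at $|y|=C_1K$ and use H\"older's inequality on the outer part.
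\end{proof}

In case (H) we have trivially $\|T_\lambda[\varphi,a]\|\preceq1$ for real data. In proving $(T_\alpha)$ we may therefore always assume that $\lambda\geq K^C$, with $C$ any fixed number.

\begin{lemma}\label{lem:mult}
There is $N_1$ such that $\|T_\lambda[\varphi,ba]\|\leq C\|b\|_{C^{N_1}}\|T_\lambda[\varphi,a]\|$ for all $a,b\in C_c^\infty(B_1)$, with $C$ independent of $\varphi,a,b,\lambda$.
\end{lemma}

\begin{proof}
Expand $b$ in a Fourier series on $[-\pi,\pi]^{n+k}$. A factor $e^{ij\cdot z}$ does not change the norm, nor does a factor $e^{il\cdot\omega}$ in case (H). In case (C) the latter amounts to applying to $f$ the multiplier $e^{il\cdot\xi'/\xi_d}\tilde\beta(\xi/\lambda)$, for a fixed $\tilde\beta\in C_c^\infty(\{\xi_d>0\})$. Its kernel has $L^1$ norm $O(\jp l^{d+1})$.
\end{proof}

Write $z=(x',x_d,t)$ with $x'\in\R^k$, the variable $x_d$ being absent in case (H). The \emph{model phases} are
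\[
\varphi^0(z,\omega)=x_d+x'\cdot\omega+\tfrac12\,t\,\jp{\I\omega,\omega},
\]
where $\I$ is diagonal with entries $\pm1$. There are finitely many of them, and $|J_{\varphi^0}|=1$. An estimate that holds for each phase separately is automatically uniform near the models. We prove this by condensation of singularities.

\begin{lemma}\label{lem:unif}
Assume $(E_\alpha)$. There are $N_2$, $C$ and $\delta\in(0,1)$ such that
\[
\|T_\lambda[\varphi^0+h,a]\|\leq C\|a\|_{C^{N_2}}\lambda^\alpha
\]
for all $\lambda\geq1$, all $a\in C_c^\infty(B_\delta)$ and all real $h\in C^\infty(\overline{B_1})$ with $\|h\|_{C^{N_2}}\leq\delta$.
\end{lemma}

\begin{proof}
Put $\mathcal N(\varphi,a)=\sup_{\lambda\geq1}\lambda^{-\alpha}\|T_\lambda[\varphi,a]\|$. Fix a real $\chi\in C_c^\infty(B_1)$ equal to $1$ on $B_{1/2}$. For $j\geq2$ let $r_j=2^{-j-3}$ and $\chi_j=\chi(\cdot/r_j)$. By Lemma~\ref{lem:mult} it suffices to find one $j$ for which $\mathcal N(\varphi^0+h,\chi_j)$ is bounded as $h$ ranges over a neighborhood of $0$ in $C^\infty(\overline{B_1};\R)$.

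Suppose there is none. Given $c>0$, we can then choose $h_j$ such that $\tilde h_j=\chi(\cdot/2r_j)h_j$ has $C^{j+3}$ norm at most $c2^{-j}$, while
\[
\mathcal N(\varphi^0+h_j,\chi_j)\geq j\|\chi_j\|_{C^{N_1}} .
\]
Let $w_j$ be the point with $x_1=2^{-j}$ and all other coordinates zero. The balls $w_j+B_{2r_j}$ are disjoint and lie in $B_{1/2}$. The phase
\[
\varphi=\varphi^0+\sum_j\tilde h_j(\cdot-w_j)
\]
is smooth, and $|J_\varphi|\geq\frac12$ on $B_1$ if $c$ is small. So $\mathcal N(\varphi,\chi)<\infty$ by $(E_\alpha)$. On $\supp\chi_j$ we have $\varphi(\cdot+w_j)=\varphi^0+h_j+2^{-j}\omega_1$. Remark~\ref{rem:sym} and Lemma~\ref{lem:mult} give
\[
\mathcal N(\varphi^0+h_j,\chi_j)=\mathcal N\big(\varphi,\chi_j(\cdot-w_j)\chi\big)\leq C\|\chi_j\|_{C^{N_1}}\mathcal N(\varphi,\chi).
\]
This is a contradiction for large $j$.
\end{proof}

\begin{proposition}\label{prop:ET}
In case {\rm(H)}, and in case {\rm(C)} with $p=2$, Property $(E_\alpha)$ implies Property $(T_\alpha)$.
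\end{proposition}

\begin{proof}
Let $(\varphi,a)$ be a real datum and $w_0\in\supp a$. By a partition of unity, it suffices to treat controlled amplitudes supported in a ball of radius $K^{-C}$ about $w_0$. By Remark~\ref{rem:sym} we may assume that $w_0=0$ and $\varphi(0,\omega)=0$, and in case (H) also that $\varphi(z,0)=0$.

Since $|J_\varphi(0)|\geq1/K$, the matrix with columns $\gamma_1,\dots,\gamma_k$, together with $\gamma$ in case (C), has a minor of order $n-1$ of modulus at least $K^{-C}$ at the origin. Let $t$ be the component of $z$ omitted from this minor, and put
\begin{equation}\label{eq:coord}
x'=\d_\omega\varphi(z,0),\qquad x_d=\varphi(z,0)\quad\text{(in case (C))}.
\end{equation}
By the inverse function theorem, $z\mapsto(x,t)$ is a diffeomorphism on a ball of radius $K^{-C}$, controlled together with its inverse. In the new coordinates
\begin{equation}\label{eq:normal}
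\varphi=x_d+x'\cdot\omega+g(x,t,\omega),\qquad g=O(|\omega|^2),
\end{equation}
and $g(0,0,\omega)=0$. The change multiplies $J_\varphi$ by the $k$th power of a Jacobian, and now $J_\varphi(0)=\pm\det\d_t\d^2_\omega g(0)$. So this symmetric matrix has a controlled inverse. After a linear change of $\omega$, controlled with its inverse, and the dual change of $x'$, it equals one of the matrices $\I$.

Give $\omega,t,x',x_d$ the weights $1,1,2,3$. Each monomial in the Taylor series of $g$ contains two factors $\omega$ and one of the variables $x,t$. Hence the only part of weight at most $3$ is $\frac12t\jp{\I\omega,\omega}$. By Taylor's formula, for $\rho\leq K^{-C}$,
\[
\rho^{-3}\varphi(\rho^2x',\rho^3x_d,\rho t,\rho\omega)=\varphi^0+h,\qquad\|h\|_{C^{N_2}(\overline{B_1})}\preceq\rho .
\]
Choose $\rho=K^{-C}$ so that this norm is at most $\delta$. In the original variables, the rescaled ball $B_\delta$ contains a ball of radius $K^{-C}$ about $w_0$. We may assume $\rho^3\lambda\geq1$, and we apply Lemma~\ref{lem:unif} with $\rho^3\lambda$ in place of $\lambda$. The rescaled amplitude, the Jacobians and $\rho^{3\alpha}$ all contribute factors $\preceq1$.
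\end{proof}

In case (C) with $p\neq2$ we cannot subtract $\varphi(0,\omega)$, since the corresponding multiplier is unbounded on $L^p$. For $d=2$ a better choice of the time variable avoids this step.

\begin{proposition}\label{prop:two}
In case {\rm(C)} with $d=2$ and $4\leq p=q<\infty$, Property $(T_\alpha)$ holds for every $\alpha>\sigma(p)$.
\end{proposition}

\begin{proof}
By \cite{GLMX}, estimate \eqref{eq:LS} holds for $d=2$, $4\leq p<\infty$ and every smooth real phase with cinematic curvature. This gives $(E_\alpha)$, so Lemma~\ref{lem:unif} is available.

As before we work near a point $w_0\in\supp a$, which we move to the origin. Subtracting an affine function of $\omega$, we arrange that $\varphi(0)=\d_\omega\varphi(0)=0$. As $k=1$, the Jacobian of
\[
z\mapsto(x_1,x_2,t):=(\d_\omega\varphi,\ \varphi,\ \d^2_\omega\varphi)(z,0)
\]
is $J_\varphi(z,0)$. This map is therefore a diffeomorphism on a ball of radius $K^{-C}$, controlled with its inverse. It sends $0$ to a point $(0,0,t_0)$ with $|t_0|\leq K$. In the new coordinates
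\[
\varphi=\varphi^0+g,\qquad \varphi^0=x_2+x_1\omega+\tfrac12t\omega^2,\qquad g=O(|\omega|^3).
\]
Multiply $g$ by a cutoff in $(x,t)$ equal to $1$ within distance $K^{-C}$ of $(0,0,t_0)$. Then $g$ is defined and controlled for all $(x,t)$. With $R=2K/\delta$ and $\rho\leq\frac14$ we obtain
\[
(R\rho^2)^{-1}\varphi(R\rho x_1,R\rho^2x_2,Rt,\rho\omega)=\varphi^0+h,\qquad\|h\|_{C^{N_2}(\overline{B_1})}\preceq\rho .
\]
Choose $\rho=K^{-C}$ so that this norm is at most $\delta$. The point $w_0$ now has coordinates $(0,0,t_0/R,0)\in\overline{B_{\delta/2}}$. Thus, in the original variables, $B_\delta$ contains a ball of radius $K^{-C}$ about $w_0$. Lemma~\ref{lem:unif}, with $R\rho^2\lambda$ in place of $\lambda$, finishes the proof.
\end{proof}

For the rest of this section we are in case (C), with $d\geq3$, $p_d\leq p=q<\infty$ and $\sigma=\sigma(p)>0$. We use the decoupling theorem of Bourgain and Demeter for quadratic cones. It is the main theorem of \cite{BD17} on hypersurfaces, combined with the passage to cones in \cite[Section 8]{BD15}; see \cite[Section 2]{BHS}.

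\begin{theorem}[Bourgain--Demeter]\label{th:BD}
Let $\gamma^0(v)=(v,1,\frac12\jp{\I v,v})$ and $0<\kappa\leq1$. Let $v_\theta$ be $\kappa$-separated points in the unit ball of $\R^k$. Suppose the Schwartz function $G_\theta$ has Fourier support within distance $\kappa^2$ of $\{u\gamma^0(v):u\in\supp\beta,\ |v-v_\theta|\leq\kappa\}$. Then, for every $\eps>0$,
\[
\Big\|\sum_\theta G_\theta\Big\|_p\leq C_\eps\,\kappa^{-2\sigma-\eps}\Big(\sum_\theta\|G_\theta\|_p^p\Big)^{1/p}.
\]
\end{theorem}

We pass to general cones by the iteration of Pramanik and Seeger \cite{PS}.

\begin{lemma}\label{lem:cone}
Let $(\varphi,a)$ be a real datum, $|z_0|\leq\frac32$ and $0<\rho\leq\frac12$. For $\theta\in\rho\Z^k$, let $G_\theta$ be a Schwartz function with Fourier support within distance $\rho^2$ of
\[
\{u\gamma(z_0,\omega):\ u\in\supp\beta,\ (z_0,\omega)\in\supp a,\ |\omega-\theta|\leq k\rho\},
\]
and $G_\theta=0$ if this set is empty. Then for every $\eps>0$, uniformly in $z_0$ and $\rho$,
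\[
\Big\|\sum_\theta G_\theta\Big\|_p\preceq\rho^{-2\sigma-\eps}\Big(\sum_\theta\|G_\theta\|^p_p\Big)^{1/p}.
\]
\end{lemma}

\begin{proof}
Let $\eps<1$. Let $r_j$ be the smallest number $2^l\rho$, $l=0,1,\dots$, that is at least $\rho^{\eps(3/2)^j}$. Then $r_j^3\leq8r_{j+1}^2$, and $r_j=\rho$ after a number of steps depending only on $\eps$. For a half-open cube $\Theta$ of the grid $r_j\Z^k$, put $G_\Theta=\sum_{\theta\in\Theta}G_\theta$. We claim that
\begin{equation}\label{eq:step}
\|G_\Theta\|_p\preceq\kappa^{-2\sigma-\eps}\Big(\sum_{\Theta'\subset\Theta}\|G_{\Theta'}\|_p^p\Big)^{1/p},\qquad\kappa=r_{j+1}/r_j,
\end{equation}
where $\Theta'$ runs over the grid cubes of side $r_{j+1}$.

If $G_\Theta\neq0$, pick $\omega_0$ within distance $k\rho$ of $\Theta$ with $(z_0,\omega_0)\in\supp a$. At this point, complete $\gamma_1,\dots,\gamma_k,\gamma$ to a basis by a unit normal $e$. Since $|J_\varphi|\geq1/K$, this basis and the matrix $A=(e\cdot\gamma_{jl})$ have controlled inverses. Choose a matrix $S$, controlled with its inverse, such that $S^TAS$ is a positive multiple of some $\I$. Taking that multiple large, we may assume that all points within distance $k\rho$ of $\Theta$ have the form $\omega_0+r_jSv$ with $|v|\leq1$.

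Expand $\gamma$ to second order in this basis. Apply $(r_jS)^{-1}$ to the first $k$ coordinates, and divide the last one by $r_j^2$ times the multiple above. This defines a linear map $\mathcal L$, of norm $\preceq r_j^{-2}$, such that
\[
|\mathcal L\gamma(z_0,\omega_0+r_jSv)-\gamma^0(v)|\preceq r_j
\]
at the points concerned. Now $r_j\leq8\kappa^2$ and $\rho^2r_j^{-2}\leq\kappa^2$. So $\mathcal L$ maps the Fourier supports of the $G_{\Theta'}$ into sets as in Theorem~\ref{th:BD}, at a scale $\kappa'=K^C\kappa$, with centers that are $K^{-C}\kappa$-separated. Split the cubes into $K^C$ families with $\kappa'$-separated centers and apply the theorem to each. If $\kappa'>1$, use H\"older's inequality instead. This proves \eqref{eq:step}.

The initial splitting into cubes of side $r_0$ costs at most $C\rho^{-k\eps}$. Iterating \eqref{eq:step} a bounded number of times gives the lemma with $(k+1)\eps$ in place of $\eps$.
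\end{proof}

\begin{proposition}\label{prop:dec}
In case {\rm(C)} with $d\geq3$ and $p_d\leq p=q<\infty$, Property $(T_\alpha)$ holds for every $\alpha>\sigma(p)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:kernel}, $(T_d)$ holds. We show that $(T_\alpha)$, with $\alpha>\sigma$, implies $(T_{\alpha'})$ for all $\alpha'>\frac25\sigma+\frac35\alpha$. Finitely many repetitions then reach any exponent larger than $\sigma$.

We may assume that $\lambda$ is large. Put $\rho=\lambda^{-1/5}$. Let $\chi_\theta(\omega)=\chi((\omega-\theta)/\rho)$, $\theta\in\rho\Z^k$, be a partition of unity with $|\omega-\theta|\leq k\rho$ on $\supp\chi_\theta$. Write $T=T_\lambda[\varphi,a]$ and $T^\theta=T_\lambda[\varphi,a\chi_\theta]$.

\medskip\noindent
\emph{Step 1: $\|T^\theta\|\preceq(\rho^2\lambda)^\alpha$.} After splitting into $K^C$ pieces, the amplitude is supported where $|z-z_0|\leq K^{-C}$ and $|\omega-\omega_0|\leq\rho/4$, for some $(z_0,\omega_0)\in\supp a$. It is controlled as a function of $z$ and $(\omega-\omega_0)/\rho$. Move $(z_0,\omega_0)$ to the origin and subtract an affine function of $\omega$, so that $\varphi(0)=0$ and $\d_\omega\varphi(0)=0$. In the coordinates \eqref{eq:coord} the phase has the form \eqref{eq:normal}. By a cutoff we extend $g$ to a controlled function defined for all $(x,t)$.

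Let $\Lambda(x',x_d)=(\rho x',\rho^2x_d)$. Choose $\psi\in C_c^\infty(\{|x|<\frac14\})$ whose translates by the points $\nu$ of a fixed lattice in $\R^d$ sum to one. The substitution $\xi\mapsto\Lambda^{-1}\xi$ gives
\[
\psi(x)\,(T^\theta f)(\Lambda(\nu+x),t)=T_{\rho^2\lambda}[\varphi^{(\nu)},a^{(\nu)}]f^{(\nu)}(x,t),
\]
where $f^{(\nu)}(y)=f(\Lambda(\nu+y))$, the amplitude $a^{(\nu)}\in C_c^\infty(B_1)$ is controlled, and
\[
\varphi^{(\nu)}=x_d+x'\cdot\omega+\rho^{-2}g(\Lambda(\nu+x),t,\rho\omega).
\]
This phase is controlled because $g=O(|\omega|^2)$. The rescaling leaves $J$ unchanged, since each inner determinant is multiplied by $\rho^{d+1}\cdot\rho^{-(d-1)}\cdot\rho^{-2}=1$. So $(T_\alpha)$ and \eqref{eq:weight} yield
\[
\|T^\theta f\|_p^p\preceq(\rho^2\lambda)^{\alpha p}\det\Lambda\sum_\nu\int\jp y^{-d-1}|f^{(\nu)}(y)|^p\,dy\leq C(\rho^2\lambda)^{\alpha p}\|f\|^p_p .
\]

\medskip\noindent
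\emph{Step 2: decoupling.} By Lemma~\ref{lem:kernel} we may assume that $f$ is supported in $|y|\leq C_1K$. Then $\|\hat f\|_\infty\preceq\|f\|_p$. Let $r=(\rho^2\lambda)^{-1}=\lambda^{-3/5}$, and let $z_\mu$ be the points of $r\Z^{d+1}$ with $|z_\mu|\leq\frac32$. Fix a Schwartz function $\zeta$ with Fourier support in the unit ball and $|\zeta|\geq1$ on $[-1,1]^{d+1}$. Put $\zeta_\mu(z)=\zeta((z-z_\mu)/r)$. The sum $\sum_\mu|\zeta_\mu|^p$ is bounded, and it is at least $1$ for $|z|\leq1$.

With $\omega=\xi'/\xi_d$, write
\[
e^{i\xi_d\varphi(z,\omega)}a(z,\omega)=e^{i\xi_d(\varphi(z_\mu,\omega)+(z-z_\mu)\cdot\gamma(z_\mu,\omega))}H_\mu(z,\xi).
\]
For $\xi_d/\lambda\in\supp\beta$, the $z$-derivatives of $H_\mu$ of order $\ell$ are $\preceq(\lambda^{1/2}+\lambda|z-z_\mu|)^\ell$. Hence $H_\mu$ differs from its Taylor polynomial of degree $\ell-1$ at $z_\mu$ by a term
\[
\preceq\lambda^{-\ell/10}\jp{(z-z_\mu)/r}^{2\ell}.
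\]
Replace $H_\mu$ by this polynomial in $\zeta_\mu T^\theta f$, and call the result $G_{\mu\theta}$. Then
\[
\|\zeta_\mu T^\theta f-G_{\mu\theta}\|_p\preceq\lambda^{d-\ell/10}\|f\|_p .
\]
The Taylor coefficients vanish unless $(z_\mu,\omega)\in\supp a$. The product of $\zeta_\mu$ with a polynomial has Fourier support in the ball of radius $1/r=\rho^2\lambda$. So for each $\mu$ the functions $G_{\mu\theta}(\cdot/\lambda)$ satisfy the hypothesis of Lemma~\ref{lem:cone}, with $z_0=z_\mu$.

Apply that lemma, take $p$th powers and sum over $\mu$. The number of non-zero terms is at most a fixed power of $\lambda$, so the errors are harmless when $\ell$ is large. We obtain
\begin{equation}\label{eq:vdec}
\|Tf\|_p\preceq\rho^{-2\sigma-\eps}\Big(\sum_\theta\|T^\theta f\|_p^p\Big)^{1/p}+\|f\|_p .
\end{equation}

\medskip\noindent
\emph{Step 3: summation.} We have $T^\theta f=T^\theta f_\theta$, where $\hat f_\theta$ is $\hat f$ times a slightly enlarged version of the cutoff $\chi_\theta(\xi'/\xi_d)\beta(\xi_d/\lambda)$. These multipliers have bounded overlap, and their kernels are bounded in $L^1$. Interpolation between $L^2$ and $L^\infty$ gives $\sum_\theta\|f_\theta\|_p^p\leq C\|f\|_p^p$. By Step 1 and \eqref{eq:vdec},
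\[
\|T\|\preceq\rho^{-2\sigma-\eps}(\rho^2\lambda)^\alpha=\lambda^{(2\sigma+3\alpha+\eps)/5}.\qedhere
\]
\end{proof}

\section{Complex phases. Local smoothing and oscillatory integral estimates}\label{sec:4}

We return to the operator \eqref{eq:F}. Fix $\eta\in C_c^\infty(\{\frac12<|\xi|<2\})$ with $\sum_{j\in\Z}\eta(2^{-j}\xi)=1$ for $\xi\neq0$, and put $F_\lambda=F\,\eta(D/\lambda)$.

\begin{proposition}\label{prop:dyadic}
Let Assumption~\ref{as} hold, and assume $(T_\alpha)$ in case {\rm(C)} for the exponents $p,q$. Then $\|F_\lambda f\|_{L^q(Z)}\leq C\lambda^{m+\alpha}\|f\|_p$ for $\lambda\geq1$.
\end{proposition}

\begin{proof}
The set where $\Q_{\phi_\tau}$ has rank $d-1$ for some $\tau$ is open and conic. Let $\chi(z,\xi)$ be smooth, homogeneous of degree zero and supported in this set, with compact support in $z$, and equal to $1$ near $\Gamma\cap\{\Im\phi=0\}$. By compactness, $\Im\phi\geq c|\xi|$ on $\Gamma\cap\supp(1-\chi)$. So, uniformly for $z\in Z$, every Schwartz seminorm of $\xi\mapsto e^{i\phi}(1-\chi)a\,\eta(\xi/\lambda)$ decreases rapidly in $\lambda$. This part of $F_\lambda$ is negligible.

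Consider the part with symbol $\chi a$. After a finite partition of unity, a rotation in $\xi$ and a translation in $z$, it is supported where $\xi_d>0$ and $(z,\xi'/\xi_d)$ lies in a compact subset $W$ of $B_1$. With $\varphi(z,\omega)=\phi(z,\omega,1)$ we have $J^*_\varphi>0$ on $W$. Fourier inversion in the variable $\xi_d/\lambda$ gives
\[
(\chi a)(z,\xi)\,\eta(\xi/\lambda)=\lambda^m\beta(\xi_d/\lambda)\int_\R e^{ir\xi_d/\lambda}\,a_{\lambda,r}(z,\xi'/\xi_d)\,dr,
\]
with $\supp a_{\lambda,r}\subset W$ and $\|a_{\lambda,r}\|_{C^N}\leq C_N\jp r^{-2}$. The factor $e^{ir\xi_d/\lambda}$ translates $f$. If $z\in Z$ and $a_{\lambda,r}(z,\omega)\neq0$, then $(z,\omega,1)\in\Gamma$. Hence $Z$ is admissible. Apply Theorem~\ref{th:transfer} to $(\varphi,\jp r^2a_{\lambda,r})$ and integrate in $r$.
\end{proof}

\begin{theorem}\label{th:LS}
Let $d\geq2$ and $p_d\leq p<\infty$, and let Assumption~\ref{as} hold. Then
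\[
\|Ff\|_{L^p(Z)}\leq C\|f\|_{L^p_s(\R^d)}\qquad\text{for all } s>m+\frac{d-1}2-\frac dp .
\]
\end{theorem}

\begin{proof}
Choose $\alpha$ with $\sigma(p)<\alpha<s-m$. Property $(T_\alpha)$ holds by Proposition~\ref{prop:two} or Proposition~\ref{prop:dec}. Proposition~\ref{prop:dyadic}, applied to a Littlewood--Paley piece of $f$, gives
\[
\|F_\lambda f\|_{L^p(Z)}\leq C\lambda^{m+\alpha-s}\|f\|_{L^p_s}.
\]
We sum over $\lambda=2^j$, $j\geq0$. The remaining part of $F$ has a symbol with compact support in $\xi\neq0$, so it maps $L^p_s$ into $L^\infty(Z)$.
\end{proof}

Real phases with cinematic curvature satisfy Assumption~\ref{as}. By the examples in \cite{So,BHS}, the threshold for $s$ cannot be lowered, and the range of $p$ cannot be enlarged when $d=2$ or $d$ is odd.

Since the constants are uniform, there is also a global statement of the kind considered in \cite{Ca}. It allows $\Im\phi$ to vanish, but asks for bounds on all derivatives of the phase.

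\begin{corollary}
Let $I$ be a compact interval and $Z=\R^d\times I$. Let $\phi=x\cdot\xi+\Phi(z,\xi)$, where all derivatives of $\Phi$ are bounded for $|\xi|=1$ and $\Im\Phi\geq0$ for $z\in Z$. Let $a\in S^m$, with bounds uniform in $z$, vanish near $\xi=0$. Suppose that for some $\tau\in\C$ the trace of the adjugate of $\Q_{\phi_\tau}$ is bounded away from zero for $z\in Z$, $|\xi|=1$. Then the conclusion of Theorem~\ref{th:LS} holds on $Z$.
\end{corollary}

\begin{proof}
The adjugate of $\Q_{\phi_\tau}$ equals its trace times $\xi\xi^T/|\xi|^2$. So in the cone $|\xi'|<\xi_d$ the function $J^*_\varphi$ is bounded below on a uniform neighborhood of $Z$. We cut off $a$ to that neighborhood and decompose in $\xi$ as in Proposition~\ref{prop:dyadic}. Then we split each amplitude into pieces of fixed size in $z$, centered at lattice points $x=\nu$. After translating both $x$ and $f$ by $\nu$, these pieces are data of bounded size $(K,N)$, for each $N$. Theorem~\ref{th:transfer} and \eqref{eq:weight} bound the $p$th power of the norm of each piece by $C\lambda^{\alpha p}\int\jp{y-\nu}^{-d-1}|f|^p\,dy$. We sum over $\nu$, and then over $\lambda$ as before. The low-frequency part has a kernel that decreases rapidly in $x-y$.
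\end{proof}

In case (H) nothing is lost in passing to complex phases, even at endpoints.

\begin{theorem}\label{th:H}
Let $n\geq2$, $\varphi\in C^\infty(\R^n\times\R^{n-1})$ and $a\in C_c^\infty(\R^n\times\R^{n-1})$. Assume that $\Im\varphi\geq0$ on $\supp a$, and that $J^*_\varphi>0$ at the points of $\supp a$ where $\Im\varphi=0$. Let $1\leq p,q\leq\infty$ and $\alpha\in\R$. If the estimate
\begin{equation}\label{eq:H}
\Big\|\int e^{i\lambda\varphi(z,\omega)}a(z,\omega)f(\omega)\,d\omega\Big\|_{L^q(\R^n)}\leq C_{\varphi,a}\,\lambda^\alpha\|f\|_{L^p(\R^{n-1})},\qquad\lambda\geq1,
\end{equation}
holds for all such pairs with $\varphi$ real, then it holds for all such pairs.
\end{theorem}

\begin{proof}
The hypothesis gives $(E_\alpha)$, hence $(T_\alpha)$ by Proposition~\ref{prop:ET}. The part of $a$ outside a neighborhood of the zeros of $\Im\varphi$ contributes $O(e^{-c\lambda})$. The rest is a finite sum of translates of data, and Theorem~\ref{th:transfer} applies with $Z=\R^n$.
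\end{proof}

\begin{corollary}
For $\varphi$ and $a$ as in Theorem~\ref{th:H}, estimate \eqref{eq:H} holds in each of the following cases:
\begin{itemize}
\item[(i)] $n=2$, $q>4$, $3/q+1/p=1$ and $\alpha=-2/q$;
\item[(ii)] $1\leq p\leq2$, $q=\frac{n+1}{n-1}p'$ and $\alpha=-n/q$;
\item[(iii)] $n$ even, $p=q\geq2(n+2)/n$ and $\alpha>-n/q$.
\end{itemize}
\end{corollary}

\begin{proof}
For real phases, (i) is H\"ormander's form \cite{Ho73} of the Carleson--Sj\"olin theorem, (ii) is due to Stein \cite{St}, and (iii) is due to Bourgain and Guth \cite{BG}; see \cite[Theorem 1.1]{GHI}.
\end{proof}

\appendix
\section{First-order hyperbolic equations with dissipation}\label{app}

Let $X$ be a closed manifold of dimension $d\geq2$. Let $A(t)$, $t\geq0$, be a smooth family of classical pseudodifferential operators of order one on $X$, with principal symbol $-ib+c$. We assume that $b$ is real and $c\geq0$, and we consider
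\begin{equation}\label{eq:cauchy}
\d_tu+A(t)u=0,\qquad u|_{t=0}=u_0 .
\end{equation}

We use the parametrix of Melin and Sj\"ostrand \cite{MS76}; see also \cite[Chapter XI]{Tr}. Let $u_0$ be supported in a fixed small compact subset of a coordinate patch. For small $T$, the solution on $X\times[0,T]$ is $Fu_0$, up to an operator with smooth kernel. Here $F$ has the form \eqref{eq:F}, and $a\in S^0$ has compact support in $x$ and vanishes near $\xi=0$. Both $a$ and $\phi$ are smooth up to $t=0$, and
\begin{equation}\label{eq:param}
\Im\phi\geq0,\qquad\phi|_{t=0}=x\cdot\xi,\qquad\d_t\phi|_{t=0}=(b+ic)(0,x,\xi).
\end{equation}

\begin{theorem}\label{th:cauchy}
Suppose that at each $(x,\xi)\in T^*X\setminus0$ with $c(0,x,\xi)=0$, the matrix $\d^2_\xi(b+\tau c)(0,x,\xi)$ has rank $d-1$ for some $\tau\in\C$. Then there is $T>0$ such that the solutions of \eqref{eq:cauchy} satisfy
\begin{align*}
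\|u\|_{L^p(X\times[0,T])}&\leq C\|u_0\|_{L^p_s(X)},&&p_d\leq p<\infty,\quad s>\sigma(p),\\
\|u\|_{L^q(X\times[0,T])}&\leq C\|u_0\|_{H^{1/2}(X)},&&q=2(d+1)/(d-1).
\end{align*}
\end{theorem}

\begin{proof}
By a partition of unity it suffices to estimate $F$. Extend $\phi$ and $a$ smoothly in $t$. We take for $Z$ the product of a compact set with $[0,T]$, so no sign condition is needed for $t<0$.

By \eqref{eq:param}, $\Q_{\phi_\tau}=\d_\xi^2(b+\tau c)$ at $t=0$. Choose $\chi(x,\xi)$, homogeneous of degree zero, equal to $1$ near the zeros of $c(0,\cdot)$ and supported where this matrix has rank $d-1$ for some $\tau$. For small $T$ the symbol $\chi a$ satisfies Assumption~\ref{as}, and Theorem~\ref{th:LS} applies to it.

On $\supp(1-\chi)$ we have $\phi=x\cdot\xi+t\Phi$, with $\Phi$ smooth and $\Im\Phi\geq c_0|\xi|$ for some $c_0>0$, if $T$ is small. So $e^{it\Phi}(1-\chi)a$ is bounded in $S^0$, and the corresponding pseudodifferential operators are uniformly bounded on $L^p$. Since $\sigma(p)\geq0$, the first estimate follows.

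For the second, we claim that $\|F_\lambda\|_{L^2\to L^q(Z)}\leq C\lambda^{1/2}$. For real phases with cinematic curvature this bound is proved in \cite[Section 3]{MSS}. Thus $(E_{1/2})$ holds in case (C) for the exponents $2,q$. Propositions~\ref{prop:ET} and~\ref{prop:dyadic} give the claim for the symbol $\chi a$. For the symbol $(1-\chi)a$, the kernel at time $t$ is $O(e^{-c_1t\lambda}\lambda^d\jp{\lambda(x-y)}^{-d-1})$ for some $c_1>0$. Young's inequality and integration in $t$ give the bound $C\lambda^{d/2-(d+1)/q}=C\lambda^{1/2}$.

Finally, $|\d_x\phi-\xi|\leq|\xi|/2$ for small $T$. Integrating by parts in $x$, we see that $F_\lambda u_0$ has $x$-frequencies of size between $\lambda/16$ and $16\lambda$, up to an error $O(\lambda^{-1})\|u_0\|_2$ in $L^q$. As $q\geq2$, the Littlewood--Paley inequality gives, with $\lambda=2^j$, $j\geq0$,
\[
\|Fu_0\|^2_{L^q(Z)}\leq C\sum_\lambda\|F_\lambda u_0\|^2_{L^q(Z)}+C\|u_0\|_2^2\leq C\|u_0\|^2_{H^{1/2}}.\qedhere
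\]
\end{proof}

If $b=|\xi|_g$ for a Riemannian metric $g$, the hypothesis holds with $\tau=0$ for every $c\geq0$. In particular, on a closed surface the sharp short-time local smoothing estimate for the half-wave equation survives any non-negative damping of order one. Strichartz estimates for complex symbols were obtained by Koch and Tataru \cite{KT} under principal normality, a condition on the Poisson bracket of the real and imaginary parts. Theorem~\ref{th:cauchy} uses the sign of $c$ instead and needs no such condition.

\end{document}
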